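# An integrable counterexample to Lagrangian Poincaré recurrence in dimension four

Claude

*Autonomous unpublished manuscript*

**Abstract**

Schmitz disproved Lagrangian Poincaré recurrence in dimension four by means of almost toric fibrations. We give an elementary proof in action-angle coordinates. It covers all closed non-monotone toric four-manifolds, and the Hamiltonian is a function of the moment map.

## 1 Introduction

By Poincaré's theorem, a set of positive measure returns to itself under any volume-preserving diffeomorphism of a closed manifold. The Lagrangian Poincaré recurrence conjecture (LPR) of Ginzburg and Viterbo, surveyed in [6], predicts the same for Lagrangians:

> If $L$ is a closed Lagrangian submanifold and $\varphi$ is a compactly supported Hamiltonian diffeomorphism, then $\varphi^k(L)$ meets $L$ for infinitely many $k\geq 1$.

Broćić and Shelukhin [3] disproved it in dimensions $\geq 6$. In dimension four this was done by Schmitz [12], for the blow-up of weight $c$ of $S^2\times S^2$ with areas $a\geq b>2c$, and for most other closed toric manifolds. He builds a symplectomorphism from a loop of nodal slides and Symington's classification of almost toric manifolds. He then uses results on symplectic mapping class groups to see that a power of it is Hamiltonian. In [13] he gives simpler examples through a theory of nodal tangles, again based on almost toric fibrations, and reaches all non-monotone toric manifolds. We obtain counterexamples on all of these manifolds without any of this machinery.

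**Theorem.** *Let $(M,\omega)$ be a closed connected non-monotone symplectic toric 4-manifold with moment map $\mu$, for instance one of the blow-ups above. There are a Lagrangian torus $L\subset M$ and a smooth function $f\colon\mathbb R^2\to\mathbb R$ such that, for the time-one map $\varphi$ of $f\circ\mu$, the tori $\varphi^k(L)$, $k\in\mathbb Z$, are pairwise disjoint.*

From [12] we take the idea of rotating a circle of disjoint tori through an irrational angle, and we arrive at the same angle. The difference is the choice of tori. Schmitz's are fibres over the points of a curve parallel to the boundary of the moment polygon, and they have to be moved along this curve. Each of ours runs once around the curve, and it only has to be moved in the angle variables. A function of $\mu$ does this. The proof uses the standard coordinates on a toric manifold, the inverse function theorem and a partition of unity.

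The pieces of our tori are of familiar kinds. Along the edges they are visible Lagrangians [14], and at the corners they are circle bundles over a curve, as in [1] and [4]. Tori that run around a moment polygon also occur among tropical Lagrangians [9, 10].

LPR does hold for pseudo-rotations of $\mathbb CP^n$ [7], and for certain product tori in non-monotone $S^2\times S^2$ [11]. Other product tori in that manifold have infinitely many disjoint Hamiltonian images [2].

## 2 The construction

Let $\mu\colon M\to\Delta$ be a closed connected symplectic toric 4-manifold. Number the edges $e_j$ of $\Delta$ counter-clockwise by $j\in\mathbb Z/N$, and let $u_j\in\mathbb Z^2$ be the primitive vector along $e_j$ in this direction. Let $\nu_j$ be the primitive inward normal of $e_j$, and let $\lambda_j$ be the affine function with gradient $\nu_j$ that vanishes on $e_j$. The Delzant condition says that $(u_{j+1},-u_j)$ is the basis dual to $(\nu_j,\nu_{j+1})$.

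We use the usual model of $M$ from [5]. It is the set of points $(x,\theta)\in\Delta\times\mathbb R^2/\mathbb Z^2$, with the circles in direction $\nu_j$ collapsed over $e_j$. Here $\mu=x$ and $\omega=dx_1\wedge d\theta_1+dx_2\wedge d\theta_2$, so the time-one map of $f\circ\mu$ is
$$(x,\theta)\mapsto(x,\theta+\nabla f(x)).\tag{1}$$
Near the vertex $e_j\cap e_{j+1}$ there are complex Darboux coordinates
$$z=\sqrt{\lambda_j(x)/\pi}\;e^{2\pi i\langle\theta,u_{j+1}\rangle},\qquad w=\sqrt{\lambda_{j+1}(x)/\pi}\;e^{-2\pi i\langle\theta,u_j\rangle}.\tag{2}$$

For small $h\geq0$ the polygon $\Delta_h=\{\min_j\lambda_j\geq h\}$ has $N$ edges $e_j^h\subset\{\lambda_j=h\}$. Their integral affine lengths $\ell_j(h)$ are affine functions of $h$. Put
$$\ell(h)=\sum_j\ell_j(h),\qquad \rho(h)=\frac{\ell_0(h)}{\ell(h)}.$$

For every sufficiently small $h>0$ we will construct pairwise disjoint Lagrangian tori $L_t$, $t\in\mathbb R/\mathbb Z$, and a function $f$ such that the time-one map $\varphi$ of $f\circ\mu$ satisfies
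$$\varphi(L_t)=L_{t+\rho(h)}.\tag{3}$$
This proves the theorem, with $L=L_0$, as soon as $\rho(h)$ is irrational. A non-constant quotient of affine functions is injective, so it suffices that $\rho$ is not constant.

For the blow-up of $S^2\times S^2$, the polygon is an $a\times b$ rectangle with one corner cut off by an edge $e_0$ of length $c$. The edges of $\Delta_h$ have lengths $c-h$, $b-c-h$, $a-2h$, $b-2h$ and $a-c-h$, so
$$\rho(h)=\frac{c-h}{2(a+b)-c-7h}.$$
This is constant only if $a+b=4c$, which $a\geq b>2c$ excludes. For a general non-monotone $M$, Lemma 2.2 provides a suitable edge $e_0$.

**Constructing the tori.** Over the edges of $\Delta_h$ we take the cylinders
$$E_{j,t}=\{(x,\theta) : x\in e_j^h,\ \langle\theta,u_j\rangle=t\},\qquad t\in\mathbb R/\mathbb Z.$$
They are Lagrangian, because their tangent planes are spanned by $(u_j,0)$ and $(0,\nu_j)$. It remains to join them at the corners.

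Fix $R>0$ so small that the parallelograms $Q_j=\{0\leq\lambda_j,\lambda_{j+1}\leq\pi R^2\}$ lie in $\Delta$, are pairwise disjoint, and each meet only two edges. Then (2) identifies $\mu^{-1}(Q_j)$ with the polydisc $P=\{|z|,|w|\leq R\}$. Write $h=\pi r^2$. We take $h$ so small that $r<R/2$ and that $Q_j$ meets no edge of $\Delta_h$ other than $e_j^h$ and $e_{j+1}^h$. With
$$\sigma_t(z,w)=(e^{2\pi it}z,\;e^{-2\pi it}w),$$
the parts of $E_{j,t}$ and $E_{j+1,t}$ in $P$ are
$$\sigma_t\{|z|=r,\ w\in[r,R]\}\qquad\text{and}\qquad\sigma_t\{z\in[r,R],\ |w|=r\}.\tag{4}$$

For $t=0$ these are tubes around the two positive real axes. We join them by a tube around a curve that rounds the corner between the axes. Choose a smooth function $m\colon[-R,R]\to(0,R]$ with $s\,m'(s)\geq0$ everywhere and $m(s)=|s|$ for $|s|\geq R/2$, and set
$$\gamma(s)=\tfrac12\big(m(s)+s,\ m(s)-s\big)\in\mathbb R^2\subset\mathbb C^2.$$
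This curve comes down the real $w$-axis and leaves along the real $z$-axis. It satisfies
$$(\gamma_1^2-\gamma_2^2)'=(sm)'=m+sm'>0.\tag{5}$$
In particular $\gamma$ and $\gamma'$ never vanish. Let $\eta(s)\in\mathbb R^2$ be the unit normal of $\gamma$ that equals $(1,0)$ for $s\leq-R/2$ and $(0,1)$ for $s\geq R/2$. Define
$$\Psi(t,s,\zeta)=\sigma_t\big(\gamma(s)+\zeta\,\eta(s)\big),\qquad t\in\mathbb R/\mathbb Z,\quad s\in[-R,R],\quad\zeta\in\mathbb C.$$

**Lemma 2.1.** *For small $r>0$ the map $\Psi$ is an embedding on $\{|\zeta|\leq r\}$, and the sets $C_t=\{\Psi(t,s,\zeta):|s|\leq R,\ |\zeta|=r\}$ are pairwise disjoint Lagrangian cylinders.*

*Proof.* On $\{\zeta=0\}$ the map is injective: by (5) the value of $|z|^2-|w|^2$ determines $s$, and then $t$ is determined because $\gamma(s)\neq0$. The partial derivatives at $(0,s,0)$ are
$$\gamma',\qquad\eta,\qquad i\eta,\qquad 2\pi i(\gamma_1,-\gamma_2).$$
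The first two span $\mathbb R^2$. The last two span $i\mathbb R^2$, since $\eta$ is orthogonal to $\gamma'$ while, by (5), $(\gamma_1,-\gamma_2)$ is not. Applying $\sigma_t$, we see that $d\Psi$ is invertible along the whole compact set $\{\zeta=0\}$. Hence $\Psi$ embeds a neighbourhood of this set, and the $C_t$ are disjoint embedded cylinders for small $r$.

Write $\zeta=\alpha+i\beta$. The real and imaginary parts of $\gamma+\zeta\eta$ are $q=\gamma+\alpha\eta$ and $p=\beta\eta$. Since $\eta$ is orthogonal to both $\gamma'$ and $\eta'$, we have $\langle p,dq\rangle=\beta\,d\alpha$. So $\omega$ pulls back to $d\alpha\wedge d\beta$, which vanishes on $\{|\zeta|=r\}$. Thus $C_0$ is Lagrangian, and so is $C_t=\sigma_t(C_0)$. □

The part $|s|\leq R/2$ of $C_t$ lies in $\{|z|,|w|\leq R/2+r\}$. Its two remaining ends are the sets (4) with $[R/2,R]$ in place of $[r,R]$. So $C_t$ lies in $P$ and agrees with $E_{j,t}\cup E_{j+1,t}$ near $\partial P$.

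Define $L_t$ by replacing the part of $\bigcup_jE_{j,t}$ over each $Q_j$ with $C_t$. This is a closed embedded Lagrangian surface, made of a cycle of cylinders. The counter-clockwise circle $|\zeta|=r$ has direction $\nu_j$ at one end of $C_t$ and direction $\nu_{j+1}$ at the other. The circles of all the cylinders are therefore coherently oriented, and $L_t$ is a torus.

The tori $L_t$ are pairwise disjoint. Over $Q_j$ this is Lemma 2.1. Elsewhere a point of $L_t$ lies over a single edge $e_j^h$, and there $t=\langle\theta,u_j\rangle$.

**Constructing $\varphi$.** Write $\rho=\rho(h)$. By the *slope* of a function on $e_j^h$ we mean its derivative in the direction $u_j$. Let $g_h\colon\partial\Delta_h\to\mathbb R$ be a continuous function with slope $\rho-1$ on $e_0^h$ and slope $\rho$ on all other edges. It exists because its total increment around the polygon is
$$\rho\,\ell(h)-\ell_0(h)=0.$$

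Let $f_j$ be the affine function on $\mathbb R^2$ that agrees with $g_h$ on $e_j^h\cup e_{j+1}^h$. The open sets
$$U_j=\mathbb R^2\setminus\Big(\bigcup_{k\neq j}Q_k\ \cup\bigcup_{k\neq j,j+1}e_k^h\Big)$$
cover $\mathbb R^2$. Take a subordinate partition of unity $\chi_j$ and put $f=\sum_j\chi_jf_j$. Then $f=g_h$ on $\partial\Delta_h$, and $f=f_j$ near $Q_j$.

Let $\varphi$ be the time-one map (1). It preserves $\mu$, so we may check (3) piece by piece.

- Over $e_j^h$, it adds the slope of $g_h$ to $\langle\theta,u_j\rangle$. This slope is $\rho$ modulo $1$, so $\varphi(E_{j,t})=E_{j,t+\rho}$.
- Over $Q_j$, it adds $\rho$ modulo $1$ to both $\langle\theta,u_j\rangle$ and $\langle\theta,u_{j+1}\rangle$. By (2) it equals $\sigma_\rho$ there, so $\varphi(C_t)=C_{t+\rho}$.

This proves (3), and with it the theorem for the blow-ups of $S^2\times S^2$. The following lemma settles all other cases.

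**Lemma 2.2.** *If $M$ is not monotone, then $\ell_j(h)/\ell(h)$ is non-constant for some $j$.*

*Proof.* Suppose that all these quotients are constant, and fix a small $h>0$. The edges of $\Delta_h$ are parallel to those of $\Delta$, and their lengths are multiplied by the common factor $\kappa=\ell(h)/\ell(0)$. So $\Delta_h$ is the image of $\Delta$ under a homothety of ratio $\kappa$, and $\kappa<1$ because $\Delta_h\subsetneq\Delta$. Let $x_0$ be its centre. The homothety takes $\{\lambda_j=0\}$ to $\{\lambda_j=h\}$, so $\lambda_j(x_0)=h/(1-\kappa)$ for every $j$.

Let $D_j$ be the class Poincaré dual to $\mu^{-1}(e_j)$. The standard formulas $[\omega]=\sum_j\lambda_j(x_0)D_j$ (see [8]) and $c_1(M)=\sum_jD_j$ now give $[\omega]=\frac{h}{1-\kappa}c_1(M)$. Thus $M$ is monotone. □

## 3 Discussion

*Remark 3.1.* As in [12], one Hamiltonian diffeomorphism can serve a whole interval of heights, if we no longer ask for a function of $\mu$. Write $L_{h,t}$ for the tori at height $h$. For small $h_1$, those with $0<h<h_1$ are pairwise disjoint and fill an open set $V$, on which $h$ and $t$ are smooth functions. Let $f$ and $\varphi$ belong to one height $h_0<h_1$, and normalize each $g_h$ to vanish at $e_0^h\cap e_1^h$.

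On $\partial\Delta_h\cap Q_j$ the function $g_h-f$ has slope $\rho(h)-\rho(h_0)$ along both edges. It therefore equals
$$A_j(h)+\big(\rho(h)-\rho(h_0)\big)(\lambda_j-\lambda_{j+1})$$
there, with $A_j$ smooth. Define $G$ on $V$ by this formula over $Q_j$, reading $\lambda_j-\lambda_{j+1}$ as $J=\pi|z|^2-\pi|w|^2$, and by $(g_h-f)\circ\mu$ elsewhere. The two definitions agree near $\partial P$.

The Hamiltonian vector field of $h$ is tangent to each $L_{h,t}$, since these are Lagrangians in its level sets. The function $J$ generates $\sigma_t$, which preserves $h$. So the time-one map $\varphi_G$ preserves $h$. It adds $\rho(h)-\rho(h_0)$ to $t$ over the corners, and it adds the slope of $g_h-f$ over the edges. The map $\varphi$ also preserves $h$, and adds $\rho(h_0)$ and the slope of $f$, respectively.

Now cut off $G$ by a function of $h$ that equals $1$ near a given compact interval $I\subset(0,h_1)$. Then $\varphi_G\circ\varphi$ is a Hamiltonian diffeomorphism of $M$ that takes $L_{h,t}$ to $L_{h,t+\rho(h)}$ for all $h\in I$. If $\rho$ is non-constant, it violates LPR for all $t$ and all but countably many $h\in I$.

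These heights are small. The constructions of [12, 13] also treat almost toric fibres deep inside the polygon, about which we make no claim.

*Remark 3.2.* By taking $R$ and $h$ small and cutting off $f$, we can place $L$ and the support of $\varphi$ in any neighbourhood of $\mu^{-1}(\partial\Delta)$. So LPR fails in every symplectic 4-manifold that contains a neighbourhood of the toric boundary of a non-monotone $M$.

*Remark 3.3.* If $M$ is monotone, then $\rho$ is a rational constant, and the orbits in (3) are finite. The same happens in [13].

*Remark 3.4.* The passage to higher dimensions in [12, Remark 3.5] applies to our examples. Since $\rho(h)$ is irrational, the orbit of $L$ is dense in the circle of tori $L_t$. Hence products with a closed symplectic manifold and a closed Lagrangian in it give counterexamples whose orbits accumulate at each of their members.

One can also write $M$ as a symplectic reduction of $\mathbb C^N$, and lift $L$ and $f\circ\mu$. For every $N\geq4$ this gives a counterexample in $\mathbb C^N$ whose Hamiltonian is a compactly supported function of $|z_1|^2,\dots,|z_N|^2$.
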